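# Multicomponent mass transport and demixing in a sheared gas of Maxwell molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass fluxes of an $N$-component mixture of Maxwell molecules near uniform shear flow are obtained in closed form from the Boltzmann equation. The result holds for arbitrary shear rate, masses, composition and angular cross sections, with or without a thermostat. No normal solution is postulated: every slowly varying solution of the nonlinear equation is shown to obey the constitutive law, up to a decaying transient and an error of second order in the gradients. The law contains a term, due to the turning of the gradients by the flow, that is missing from the known results for binary mixtures. This term changes the $xx$ and $yx$ elements of the diffusion tensors and reverses the sign of the $yx$ self-diffusion element, as an exact solution confirms. For a symmetric binary mixture with rare unlike collisions, the $yy$ and $zz$ mutual diffusion coefficients are negative in an explicit window of shear rates. For bounded cross sections and small shear rates, the thermostatted linearized Boltzmann equation is proved to have a corresponding growing mode. An ideal elastic mixture can therefore be unstable to demixing at shear rates arbitrarily small compared with its collision frequency.

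## I. Introduction

Near equilibrium, diffusion in a dilute gas mixture obeys the Maxwell–Stefan equations [1], whose derivation from the Boltzmann equation has been made rigorous in that regime [2,3]. The diffusion coefficients are scalars, and their sign is fixed by the $H$ theorem. A shear flow changes this picture. The coefficients become tensors that depend on the shear rate, and thermodynamics no longer determines their sign. Our purpose is to find these tensors for any number of species and to decide whether diffusion still tends to make the mixture homogeneous.

The natural reference state is the uniform shear flow (USF), in which $u_x=ay$ and the other fields are uniform [4]. For a binary mixture of Maxwell molecules its pressure tensor is known exactly [5], and mutual diffusion was first studied in steady states [6]. Garzó [7] obtained the mutual, pressure and thermal diffusion tensors of the binary mixture by a formal Chapman–Enskog-like expansion of the kind developed in Refs. [8,9]. Garzó and Trizac [10] later applied the same expansion to inelastic binary mixtures. To our knowledge these are the most general results available.

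We go beyond them in three respects.

1. The mass fluxes are found explicitly for $N$ species, Eqs. (3.3)–(3.7). They come with an error bound for solutions of the nonlinear Boltzmann equation, Eq. (3.9).
2. The tensors of Ref. [7] are shown to be incomplete at first order in the gradients, and the missing term is supplied. Its origin, the advection of a gradient by the flow, is familiar from the Burnett equations [1] and from the diffusion of inertial Brownian particles [11,12].
3. Mutual diffusion is shown to change sign under shear, Eq. (5.7). The resulting instability is proved from the linearized Boltzmann equation itself, Eq. (5.12).

Section II gives the moment equations and the reference state. The constitutive law is derived in Sec. III. In Sec. IV it is specialized to two species and tested against an exact solution. Section V treats negative diffusion and demixing, and Sec. VI discusses the scope of the results. The longer proofs are in three Appendices.

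## II. A multicomponent mixture under uniform shear flow

Let $f_s(\mathbf r,\mathbf v,t)$, $s=1,\dots,N$, be the distribution of the species of mass $m_s$. We write $n_s$ and $\rho_s=m_sn_s$ for its densities, $n$ and $\rho$ for their sums, and $\mathbf n=(n_1,\dots,n_N)$. The barycentric velocity is $\mathbf u$, and $\mathbf c=\mathbf v-\mathbf u$. The Boltzmann equations are

$$
(\partial_t+\mathbf v\cdot\nabla)f_s-\alpha\,\partial_{\mathbf v}\cdot(\mathbf c f_s)=\sum_r\int d\mathbf v_1\int d\hat{\boldsymbol\sigma}\,b_{sr}(\theta)\,[f_s(\mathbf v')f_r(\mathbf v_1')-f_s(\mathbf v)f_r(\mathbf v_1)]. \tag{2.1}
$$

Here $\alpha$ is the thermostat parameter, $\hat{\boldsymbol\sigma}$ is the direction of the outgoing relative velocity and $\theta$ is the scattering angle. For Maxwell molecules the kernels $b_{sr}=b_{rs}\ge0$ depend only on $\theta$. We require only that

$$
\{\lambda_{sr},\lambda'_{sr}\}=\frac{m_sm_r}{m_s+m_r}\int d\hat{\boldsymbol\sigma}\,b_{sr}\,\{1-\cos\theta,\ \tfrac32\sin^2\theta\} \tag{2.2}
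$$

be finite and nonzero. Then $0<\lambda'_{sr}<3\lambda_{sr}$. For the potential $\kappa_{sr}r^{-4}$, both constants are proportional to $\kappa_{sr}^{1/2}$ and $\lambda_{sr}/\lambda'_{sr}\simeq0.648$ [7].

The mass fluxes, partial pressure tensors and third moments are

$$
\{\mathbf j_s,\mathsf P_s,\mathsf M_s\}=m_s\int d\mathbf v\,\{\mathbf c,\mathbf{cc},\mathbf{ccc}\}f_s .
$$

A moment written without a species index denotes the array over all species. For a tensor $\mathsf X$ we put $\bar X=\frac13\operatorname{tr}\mathsf X$ and $\mathsf X^\circ=\mathsf X-\bar X\mathsf 1$. The pressure is $p=nk_BT=\sum_s\bar P_s$. Four matrices act on the species index:

$$
\begin{aligned}
(KX)_s&=\sum_r\frac{\lambda_{sr}}{m_sm_r}(\rho_rX_s-\rho_sX_r), &
(EX)_s&=\sum_r\frac{2\lambda_{sr}}{m_s+m_r}(n_rX_s-n_sX_r),\\
(FX)_s&=\sum_r\frac{\lambda'_{sr}\,(\rho_rX_s+\rho_sX_r)}{m_s(m_s+m_r)}, &
(QX)_s&=X_s-\frac{\rho_s}{\rho}\sum_rX_r .
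\end{aligned} \tag{2.3}
$$

The arrays $\mathbf j$, $KX$ and $QX$ sum to zero over the species. The matrix $K$ is symmetric for the weights $1/\rho_s$, and

$$
\sum_s \frac{X_s(KX)_s}{\rho_s}=\frac12\sum_{s,r}\lambda_{sr}n_sn_r\Big(\frac{X_s}{\rho_s}-\frac{X_r}{\rho_r}\Big)^2 .
$$

Its eigenvalues on zero-sum arrays are therefore positive.

Put $\mathbf u=\mathsf a\cdot\mathbf r+\delta\mathbf u$, with $a_{ij}=a\delta_{ix}\delta_{jy}$ and $a>0$, and let $d_t=\partial_t+\mathbf u\cdot\nabla$. The collisional moments recalled in Appendix A give the exact equations

$$
d_tn_s=-n_s\nabla\cdot\delta\mathbf u-\nabla\cdot\mathbf j_s/m_s, \tag{2.4}
$$

$$
(d_t+\alpha+K+\mathsf a)\,\mathbf j+Q\,\nabla\cdot\mathsf P=-\mathbf j\,\nabla\cdot\delta\mathbf u-\mathbf j\cdot\nabla\delta\mathbf u, \tag{2.5}
$$

$$
d_t\mathsf P=(L-2\alpha)\mathsf P+\mathsf S,\qquad L\mathsf P=-\mathsf{aP}-\mathsf{Pa}^T-E\mathsf P-F\mathsf P^\circ . \tag{2.6}
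$$

The remainder is

$$
\mathsf S_s=-\mathsf P_s\nabla\cdot\delta\mathbf u-\nabla\cdot\mathsf M_s-\big(\mathsf P_s\cdot\nabla\delta\mathbf u+\mathbf j_s\,d_t\mathbf u+\text{transpose}\big)+\mathsf q_s(\mathbf j), \tag{2.7}
$$

where $\rho\,d_t\mathbf u=-\sum_s\nabla\cdot\mathsf P_s$ and $\mathsf q_s$ is a quadratic form with constant coefficients.

In the USF, $\mathbf j=0$ and $\mathsf S=0$. The following property, proved in Appendix A, determines the reference pressure tensors at every shear rate.

*For all positive densities, $L$ has a simple real eigenvalue $\gamma\ge0$ that exceeds the real part of every other eigenvalue. Its eigenvector $\Pi$, normalized by $\sum_s\bar\Pi_s=1$, consists of positive definite tensors. The left eigenvector $\ell$, normalized by $\ell(\Pi)=1$, is positive on every nonzero array of positive semidefinite tensors. All three depend analytically on the parameters.*

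Explicitly, $\gamma$ is the largest real number for which the $N\times N$ system

$$
\big[(\gamma+E+F)^2(\gamma+E)-\tfrac23a^2F\big]\bar\Pi=0 \tag{2.8}
$$

has a nonzero solution. The nonzero elements of $\Pi$ are

$$
\Pi_{xy}=-\frac{3}{2a}(\gamma+E)\bar\Pi,\qquad \Pi_{yy}=\Pi_{zz}=-\frac1a(\gamma+E+F)\Pi_{xy},\qquad \Pi_{xx}=3\bar\Pi-2\Pi_{yy}. \tag{2.9}
$$

The eigenvalue $\gamma$ is the rate of viscous heating. We allow any smooth function $\alpha(\mathbf n)$ with $0\le\alpha\le\gamma$, and write $\sigma=\gamma-2\alpha$ for the net heating rate. The two choices made in Ref. [7] are $\alpha=0$ (no thermostat) and $\alpha=\gamma/2$ (Gaussian thermostat).

## III. Gradient expansion around USF

We first obtain the constitutive law by counting gradients, and then state the estimate that justifies it.

### A. Zeroth-order approximation

When the gradients of $\mathbf n$, $p$ and $\delta\mathbf u$ are neglected, Eqs. (2.4)–(2.6) give, after a transient,

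$$
\mathbf j=0,\qquad \mathsf P=p\,\Pi(\mathbf n),\qquad d_t\mathbf n=0,\qquad d_tp=\sigma p. \tag{3.1}
$$

### B. First-order approximation

The operators $d_t$ and $\nabla$ do not commute, since $d_t\partial_j=\partial_jd_t-(\partial_ju_k)\partial_k$. With $\partial_r\equiv\partial/\partial n_r$, it follows that to first order

$$
d_t\nabla n_r=-\mathsf a^T\nabla n_r,\qquad d_t\nabla p=(\sigma-\mathsf a^T)\nabla p+p\sum_r(\partial_r\sigma)\nabla n_r . \tag{3.2}
$$

The terms in $\mathsf a^T$ express the fact that the flow generates a gradient along $y$ from one along $x$. They contain a single gradient of the perturbation, so they must be kept when $a$ is not small.

We write the flux as

$$
\mathbf j^{(1)}=-p\sum_r\mathsf X^r\cdot\nabla n_r-\mathsf Y\cdot\nabla p, \tag{3.3}
$$

where $\mathsf X^r(\mathbf n)$ and $\mathsf Y(\mathbf n)$ are zero-sum arrays of tensors. Inserting Eqs. (3.1)–(3.3) in Eq. (2.5) and equating the coefficients of each gradient gives

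$$
\mathcal R\mathsf Y=Q\Pi,\qquad \mathcal R\mathsf X^r+(\partial_r\sigma)\mathsf Y=Q\,\partial_r\Pi, \tag{3.4}
$$

$$
\mathcal R\mathsf X=(K+\gamma-\alpha)\mathsf X+\mathsf{aX}-\mathsf{Xa}^T . \tag{3.5}
$$

The matrix $G=(K+\gamma-\alpha)^{-1}$ exists on zero-sum arrays. It commutes with the map $\mathsf X\mapsto\mathsf{aX}-\mathsf{Xa}^T$. Because $\mathsf a^2=0$, the square of this map is $\mathsf X\mapsto-2\mathsf{aXa}^T$ and its cube vanishes. Hence

$$
\mathcal R^{-1}\mathsf X=G\mathsf X-G^2(\mathsf{aX}-\mathsf{Xa}^T)-2G^3\mathsf{aXa}^T, \tag{3.6}
$$

and

$$
\boxed{\ \mathsf Y=\mathcal R^{-1}Q\Pi,\qquad \mathsf X^r=\mathcal R^{-1}Q\,\partial_r\Pi-(\partial_r\sigma)\,\mathcal R^{-2}Q\Pi .\ } \tag{3.7}
$$

These tensors are finite at every shear rate. As $a\to0$ one recovers the Maxwell–Stefan equations $(K\mathbf j)_s=-\nabla(n_sk_BT)+(\rho_s/\rho)\nabla p$.

### C. Accuracy of the approximation

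Fix the units, the masses, the kernels, $a$ and $\alpha(\mathbf n)$. Fix also a compact set $\mathcal C$ of positive densities and a number $p_{\max}$. Appendix B shows that there are positive constants $C$, $\beta$ and $\epsilon_0$ with the following property.

*Consider a solution of Eq. (2.1) on $\mathbb R^3\times[0,t_1]$ whose moments satisfy Eqs. (2.4)–(2.6) classically, with $\mathbf n\in\mathcal C$ and $0<p\le p_{\max}$. Suppose that it is slowly varying, in the sense that for some $\epsilon\le\epsilon_0$ and for $l=1,2$,*

$$
|\mathbf j|\le\epsilon p,\qquad |\nabla^l\mathbf n|+|\nabla^l\delta\mathbf u|+\frac{|\nabla^l\mathbf j|+|\nabla^l\mathsf P|+|\nabla^l\mathsf M|}{p}\le\epsilon^l . \tag{3.8}
$$

*Then*

$$
|\mathbf j-\mathbf j^{(1)}|\le Cp\,\epsilon\,(\epsilon+e^{-\beta t}). \tag{3.9}
$$

*The exponential term is absent if $\mathsf P=p\Pi$ and $\mathbf j=\mathbf j^{(1)}$ at $t=0$.*

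The constants do not depend on $t_1$. Neither the shear rate nor the amplitude of the perturbation has to be small. No moment of degree higher than three is used, which matters because the reduced fourth moments of the USF diverge at large shear rates [4]. Appendix B also constructs solutions satisfying (3.8).

## IV. Mass transport in a sheared binary mixture

### A. Unthermostatted and thermostatted states

For $N=2$, $K$ acts on zero-sum arrays as the number $\nu=\rho\lambda_{12}/m_1m_2$. Thus $G=1/\Omega$, with $\Omega=\nu+\gamma-\alpha$. In the variables of Ref. [7], where $x_1=n_1/n$,

$$
\mathbf j_1^{(1)}=-\frac{m_1m_2n}{\rho}\mathsf D\cdot\nabla x_1-\frac\rho p\mathsf D_p\cdot\nabla p-\frac\rho T\mathsf D_T\cdot\nabla T . \tag{4.1}
$$

Define

$$
\Pi_0=\Pi_1+\Pi_2,\qquad \mathsf Z=\Pi_1-\frac{\rho_1}{\rho}\Pi_0,\qquad \mathsf Z'=\partial_{x_1}\Pi_1-\frac{\rho_1}{\rho}\partial_{x_1}\Pi_0,
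$$

with derivatives at constant $n$. The operator $L$ is homogeneous of degree one in $(\mathbf n,a)$. For $\alpha=0$ and $\alpha=\gamma/2$ this gives $\sum_rn_r\partial_r\Pi=-a\partial_a\Pi$ and $\sum_rn_r\partial_r\sigma=\sigma-a\partial_a\sigma$. Changing variables in Eq. (3.3) then yields

$$
\begin{aligned}
\mathsf D&=\frac{\rho k_BT}{m_1m_2}\big[\mathcal R^{-1}\mathsf Z'-(\partial_{x_1}\sigma)\mathcal R^{-2}\mathsf Z\big],\\
\mathsf D_T&=\frac p\rho\big[\mathcal R^{-1}a\partial_a\mathsf Z+(\sigma-a\partial_a\sigma)\mathcal R^{-2}\mathsf Z\big],\\
\mathsf D_p&=\frac p\rho\,\mathcal R^{-1}\mathsf Z-\mathsf D_T .
\end{aligned} \tag{4.2}
$$

Without a thermostat, $\sigma=\gamma$ and $\Omega=\nu+\gamma$. With it, $\sigma=0$ and $\Omega=\nu+\gamma/2$.

The tensors of Ref. [7] result from Eq. (4.2) if $-\mathsf{Xa}^T$ is deleted from Eq. (3.5). In that work the operator $(\mathsf a\cdot\mathbf r)\cdot\nabla$ is assigned to first order. Its action on a gradient is thereby postponed to second order, and the commutator in Eq. (3.2) is lost.

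Since $(\mathsf{Xa}^T)_{ij}=aX_{iy}\delta_{jx}$, the two results agree for gradients along $y$ and $z$. They differ in the $xx$ and $yx$ elements. For a symmetric tensor $\mathsf Z$,

$$
(\mathcal R^{-1}\mathsf Z)_{yx}=\frac{Z_{xy}}\Omega+\frac{aZ_{yy}}{\Omega^2},\qquad (\mathcal R^{-1}\mathsf Z)_{xx}=\frac{Z_{xx}}\Omega-\frac{2a^2Z_{yy}}{\Omega^3}. \tag{4.3}
$$

The earlier expressions are $Z_{xy}/\Omega$ and $Z_{xx}/\Omega-aZ_{xy}/\Omega^2$, respectively. The difference appears already at first order in $a$.

### B. An exact test

For mechanically equivalent species, $\mathsf D=(p/m)\mathcal R^{-1}\Pi_0$. With $\omega=n\lambda'/m$, Eqs. (2.8) and (2.9) reduce to the classical solution [4]

$$
\gamma(\gamma+\omega)^2=\tfrac23a^2\omega,\qquad \Pi_{0,yy}=\frac{\omega}{\gamma+\omega},\qquad \Pi_{0,xy}=-\frac{a\,\Pi_{0,yy}}{\gamma+\omega}=-\frac{3\gamma}{2a}. \tag{4.4}
$$

Therefore

$$
D_{yx}=\frac{ap\,\Pi_{0,yy}}{m\Omega}\left(\frac1{\nu+\gamma-\alpha}-\frac1{\omega+\gamma}\right). \tag{4.5}
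$$

For the $r^{-4}$ potential $\nu\simeq0.648\,\omega$, so $D_{yx}$ is positive at every shear rate. The earlier result keeps only the second term and is always negative.

The two can be compared without any expansion, by the method of spatial moments [13]. Let $f$ be a USF solution for a single gas, with pressure tensor $p(t)\Pi_0$ and $p\propto e^{\sigma t}$. At $t=0$ label a cloud of particles by setting $f_1=\chi(\mathbf r)f$ and $f_2=(1-\chi)f$, where $0\le\chi\le1$ has compact support.

At later times $f_1+f_2=f$, and $f_1$ obeys a linear equation. Its integral over $\mathbf r$ at fixed $\mathbf c$ obeys the same linear equation as $f$, and so stays proportional to $f$. Define

$$
C_{ij}=\int d\mathbf r\,r_j\,j_{1,i}\Big/\int d\mathbf r\,\rho_1 .
$$

Multiplying Eq. (2.5) by $r_j$ and integrating by parts gives, exactly,

$$
\dot{\mathsf C}=\frac p\rho\Pi_0-(\nu+\alpha)\mathsf C-\mathsf{aC}+\mathsf{Ca}^T . \tag{4.6}
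$$

Hence $\rho\mathsf C/p\to\mathcal R^{-1}\Pi_0$ exponentially fast.

On the other hand, a law $\mathbf j_1=-m\mathsf D\cdot\nabla x_1$ implies $\mathsf C=\mathsf D/n$. Adding higher derivatives of $x_1$ with uniform coefficients does not alter this relation, because they integrate to zero against $r_j$. The exact solution thus forces $\mathsf D=(p/m)\mathcal R^{-1}\Pi_0$, with the new term included.

## V. Negative diffusion and demixing in a symmetric mixture

### A. Sign of the mutual diffusion coefficient

Take $m_1=m_2=m$, $b_{11}=b_{22}$ and $x_1=\frac12$, and leave $b_{12}$ arbitrary. Three frequencies appear:

$$
\nu=\frac{n\lambda_{12}}m,\qquad \mu=\frac{n\lambda'_{11}}{2m},\qquad \omega=\mu+\frac{n\lambda'_{12}}{2m}. \tag{5.1}
$$

They satisfy $0<\omega-\mu<\frac32\nu$.

Let $\phi=2x_1-1$. By symmetry $\gamma$ and $\Pi_0$ are even in $\phi$, and at $\phi=0$ they are given by Eq. (4.4). In particular, $\gamma$ increases from $0$ to $\infty$ with $a$. For either choice of thermostat, Eq. (4.2) becomes

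$$
\mathsf D=\frac pm\mathcal R^{-1}\mathsf H,\qquad \mathsf H=\partial_\phi(\Pi_1-\Pi_2)\big|_{\phi=0}. \tag{5.2}
$$

Subtracting the two components of $L\Pi=\gamma\Pi$ and differentiating at $\phi=0$ gives

$$
\mathcal N\mathsf H=\nu\Pi_0-\mu\Pi_0^\circ,\qquad \mathcal N\mathsf X\equiv(\gamma+\nu)\mathsf X+\mu\mathsf X^\circ+\mathsf{aX}+\mathsf{Xa}^T . \tag{5.3}
$$

Since $\gamma\Pi_0+\mathsf a\Pi_0+\Pi_0\mathsf a^T=-\omega\Pi_0^\circ$, the difference $\mathsf U=\mathsf H-\Pi_0$ obeys $\mathcal N\mathsf U=-(2\mu-\omega)\Pi_0^\circ$. Put $\Gamma_1=\gamma+\nu$ and $\Gamma_2=\Gamma_1+\mu$. The $yy$ element, the $xy$ element and the trace of this equation are

$$
\begin{aligned}
\Gamma_2U_{yy}-\mu\bar U&=(2\mu-\omega)\frac{\gamma}{\gamma+\omega},\\
\Gamma_2U_{xy}+aU_{yy}&=(2\mu-\omega)\frac{3\gamma}{2a},\\
\Gamma_1\bar U+\tfrac23aU_{xy}&=0 .
\end{aligned} \tag{5.4}
$$

The determinant of this system is $\Gamma_1\Gamma_2^2-\frac23a^2\mu=\Psi/\omega$, where by Eq. (4.4)

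$$
\Psi=(\omega-\mu)\gamma^3+3\omega\nu\gamma^2+\omega\big[\mu(4\nu+\mu-\omega)+3\nu^2\big]\gamma+\omega\nu(\mu+\nu)^2 . \tag{5.5}
$$

All four coefficients are positive, so $\Psi>0$. Eliminating $U_{xy}$ and $\bar U$ gives

$$
U_{yy}=\frac{\omega}{\gamma+\omega}\,\frac{(2\mu-\omega)\,\gamma\,[\Gamma_1^2+\mu(\nu-\omega)]}{\Psi}. \tag{5.6}
$$

Adding $\Pi_{0,yy}$, we arrive at

$$
\boxed{\ D_{yy}=D_{zz}=\frac{p}{m\Omega}\,\frac{\omega}{\gamma+\omega}\,\frac{\Phi(\gamma)}{\Psi(\gamma)},\ } \tag{5.7}
$$

$$
\Phi=\mu\gamma^3+\nu(\omega+4\mu)\gamma^2+\big[2\mu\nu(\mu+\nu)+\omega(2\nu^2+3\mu\nu-\mu^2)\big]\gamma+\omega\nu(\mu+\nu)^2 . \tag{5.8}
$$

At $a=0$ this gives the equilibrium value $k_BT/\lambda_{12}$. For equivalent species, $\omega=2\mu$ and $\Phi=\Psi$, which reproduces self-diffusion.

Only the linear coefficient of $\Phi$ can be negative. By Descartes' rule of signs, the set of shear rates with $D_{zz}<0$ is either empty or a single interval $(a_-,a_+)$. It is the same with and without the thermostat.

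*The interval is nonempty whenever $\nu\le\mu/12$.* Indeed, $\Phi$ increases with $\nu$ at fixed $\gamma$, $\mu$ and $\omega$. At $\nu=\mu/12$ and $\gamma=\mu/3$,

$$
\Phi=\frac{\mu^3(232\mu-239\omega)}{1728}<0 . \tag{5.9}
$$

For the $r^{-4}$ potential $\nu/\mu\simeq1.30\,(\kappa_{12}/\kappa_{11})^{1/2}$, so $\kappa_{11}\ge250\,\kappa_{12}$ is sufficient. By the analyticity of $\Pi$, the negative sign persists for nearby asymmetric mixtures.

When $\nu/\mu\to0$, the positive roots of $\Phi$ are asymptotic to $\nu$ and $\mu$. Equation (4.4) then gives

$$
a_-\simeq\sqrt{\tfrac32\mu\nu},\qquad a_+\simeq\sqrt6\,\mu . \tag{5.10}
$$

The mechanism is clear near $a_-$, where $\Phi/\Psi\simeq1-\gamma/\nu$. The viscosity of a dilute gas does not depend on its density. Each of two weakly coupled species therefore receives less viscous heat per particle where it is more abundant. If energy exchange between the species is slower than heating, the abundant species becomes so much colder that its partial pressure falls. It then flows towards the region where it is already in excess. The thermal instability of radiating gases [14] and granular clustering [15] rest on a similar pressure inversion. Here, however, all collisions are elastic.

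### B. Instability of the Boltzmann equation

A negative $D_{zz}$ suggests that long composition waves grow. This can be proved without a hydrodynamic closure.

Fix a bounded kernel $b$ and set

$$
b_{11}=b_{22}=(2-\vartheta)b,\qquad b_{12}=\vartheta b,\qquad 0<\vartheta\le1 .
$$

Let $J$ be the collision operator with kernel $b$. Duan and Liu [16] proved that, for small enough $a$, the thermostatted single gas has a smooth stationary USF solution $f(\mathbf c)\ge0$ with prescribed density and temperature. They also proved that $f$ decays faster than any prescribed power of $c$ if $a$ is small enough, so its third moments are finite. The pressure tensor of $f$ is a positive eigenvector of $L$, and hence $\alpha=\gamma/2$.

The pair $f_1=f_2=f/2$ is a stationary state of the mixture for every $\vartheta$. A perturbation $\delta f_1=-\delta f_2=\frac12h(\mathbf c)e^{ikz+\Lambda t}$ changes neither $\mathbf u$ nor $\alpha$ to linear order. It solves the linearization of Eq. (2.1) if and only if

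$$
\Lambda h=\mathcal G_kh\equiv\partial_{\mathbf c}\cdot[(\mathsf a+\alpha)\mathbf c\,h]-ikc_zh+J[h,f]+(1-\vartheta)J[f,h]. \tag{5.11}
$$

Appendix C proves the following statement.

*There is an $a_0>0$, depending only on $b$ and $n$, such that for $0<a<a_0$, any $\vartheta\in(0,1]$ and all sufficiently small $k$, Eq. (5.11) has a nonzero solution with $\int d\mathbf c\,(1+c^3)|h|<\infty$ and*

$$
\Lambda=-\frac{D_{zz}}{n}k^2+O(|k|^3), \tag{5.12}
$$

*where $D_{zz}$ is given by Eq. (5.7).*

In this family $\omega$ and $\gamma$ do not depend on $\vartheta$. As $\vartheta\to0$, one has $\nu\to0$, $\mu\to\omega$ and $\Phi\to\omega\gamma(\gamma^2-\omega^2)$. The limit is negative for $0<a<\sqrt6\,\omega$.

*Consequently, for every sufficiently small $a>0$, the thermostatted USF of the mixture has exponentially growing modes once $\vartheta$ is small enough.* These modes separate the species into layers normal to the vorticity. To linear order they leave the total distribution $f_1+f_2$ unchanged.

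## VI. Discussion

The first-order mass fluxes of a sheared Maxwell mixture are given by Eqs. (3.3)–(3.7) for any number of components. The only non-explicit step is the $N\times N$ eigenvalue problem (2.8). For two components the result completes the tensors of Ref. [7]. The new term does not affect profiles that vary only along $y$ or $z$, but it is needed whenever the perturbation varies along the flow, as it does for a localized cloud.

Shear can also reverse the direction of diffusion. The resulting instability differs from the long-wavelength instability of a sheared single gas [8], since it involves no change in the total density, velocity or temperature. It also differs from the transition found in the tracer limit [17], which concerns the partition of energy in a homogeneous state. The negative sign of $D_{zz}$ does not depend on the thermostat, whose role in Sec. V B is to provide a stationary state to perturb.

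The results have different ranges of validity. Equations (3.7) and (5.7) hold for all shear rates and all kernels, including the $r^{-4}$ potential. The bound (3.9) is equally general, but it assumes slow variation and does not assert that slow variation persists for all times. The growing mode is established only for bounded kernels and $a<a_0$. Its existence in the rest of the window $(a_-,a_+)$ and its nonlinear saturation remain open. Direct Monte Carlo simulation could address both questions, with Eq. (5.8) supplying the thresholds to be tested.

## Appendix A: Collisional moments and reference state

Let $\mathbf g$ and $\mathbf c_G$ be the relative and center-of-mass velocities of an $sr$ pair, so that $\mathbf c=\mathbf c_G+m_r\mathbf g/(m_s+m_r)$. Averaging over the azimuth of $\hat{\boldsymbol\sigma}$ gives

$$
m_s\int d\hat{\boldsymbol\sigma}\,b_{sr}(\mathbf c'-\mathbf c)=-\lambda_{sr}\mathbf g,
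$$

$$
m_s\int d\hat{\boldsymbol\sigma}\,b_{sr}(\mathbf c'\mathbf c'-\mathbf{cc})=-\lambda_{sr}(\mathbf c_G\mathbf g+\mathbf g\mathbf c_G)-\frac{m_r\lambda'_{sr}}{m_s+m_r}(\mathbf{gg})^\circ .
$$

Integration against $f_sf_r$ turns $\mathbf g$ into $(\rho_r\mathbf j_s-\rho_s\mathbf j_r)/m_sm_r$. Up to terms bilinear in $\mathbf j$, it also gives

$$
\mathbf c_G\mathbf g+\mathbf g\mathbf c_G\to\frac{2(n_r\mathsf P_s-n_s\mathsf P_r)}{m_s+m_r},\qquad \mathbf{gg}\to\frac{\rho_r\mathsf P_s+\rho_s\mathsf P_r}{m_sm_r}.
$$

These standard relations [4] yield $K$, $E$ and $F$.

To study $L$ we use the notion of cross-positivity [18]. Consider the cone of arrays of positive semidefinite tensors, and let $\mathsf P\ne0$ lie on its boundary. Then $\mathsf P_s\mathbf e=0$ for some $s$ and some unit vector $\mathbf e$. The shear terms drop out of $\mathbf e\cdot(L\mathsf P)_s\mathbf e$, which equals

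$$
\sum_r\frac{1}{m_s+m_r}\Big\{n_s\big[(2\lambda_{sr}-\lambda'_{sr})\,\mathbf e\cdot\mathsf P_r\mathbf e+\lambda'_{sr}\bar P_r\big]+\lambda'_{sr}\frac{\rho_r}{m_s}\bar P_s\Big\}. \tag{A1}
$$

Since $0\le\mathbf e\cdot\mathsf P_r\mathbf e\le3\bar P_r$, the square bracket lies between $\lambda'_{sr}\bar P_r$ and $2(3\lambda_{sr}-\lambda'_{sr})\bar P_r$. Hence (A1) is strictly positive.

A solution of $\dot{\mathsf P}=L\mathsf P$ that starts in the interior therefore never reaches the boundary, because (A1) would be nonpositive at the first contact. By continuity, $e^{tL}$ preserves the closed cone. A nonzero solution in the cone cannot lie on the boundary at any $t>0$ either, since $\mathbf e\cdot\mathsf P_s\mathbf e$ would have a minimum there with nonzero derivative.

Thus $e^L$ maps the cone, minus the origin, into its interior. By the Perron–Frobenius theorem for cones [19], such a map has a simple, strictly dominant positive eigenvalue. Its right and left eigenvectors lie in the interiors of the cone and of the dual cone, and it has no other eigenvector in the cone. This gives $\gamma$, $\Pi$ and $\ell$. Analyticity follows from simplicity.

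To see that $\gamma\ge0$, contract $L\Pi=\gamma\Pi$ with $n_s\Pi_s^{-1}$ and sum over $s$. The right side gives $3n\gamma$. The shear terms vanish because $\operatorname{tr}\mathsf a=0$. The collision terms give twice the entropy production, in units of $k_B$, of centered Gaussians with densities $n_s$ and pressure tensors $p\Pi_s$. This is nonnegative by the $H$ theorem.

Finally, the subspace $P_{xz}=P_{yz}=0$, $P_{yy}=P_{zz}$ is invariant under $L$ and meets the interior of the cone. It therefore contains $\Pi$. On this subspace the eigenvalue problem reads

$$
(\gamma+E)\bar\Pi=-\tfrac23a\Pi_{xy},\qquad(\gamma+E+F)\Pi_{xy}=-a\Pi_{yy},\qquad(\gamma+E+F)\Pi_{yy}=F\bar\Pi,
$$

which is equivalent to Eqs. (2.8) and (2.9).

## Appendix B: Error of the first-order approximation

Constants denoted by $C$ depend only on the data fixed in Sec. III C. We write $\mathcal O$ for any quantity with $|\mathcal O|\le C\epsilon$ and $|\nabla\mathcal O|\le C\epsilon^2$. Equations (2.4), (2.7) and (3.8) give $d_t\mathbf n=\mathcal O$ and $\mathsf S=p\,\mathcal O$.

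We use one elementary estimate three times. Let $A(\mathbf n)$ be a smooth matrix whose eigenvalues have negative real parts on $\mathcal C$, and suppose that $d_ty=Ay+g$ along a fluid trajectory. Then, for small $\epsilon$ and some $\beta>0$,

$$
|y(t)|\le Ce^{-2\beta t}|y(0)|+C\int_0^tdt'\,e^{-2\beta(t-t')}|g(t')| . \tag{B1}
$$

To see this, let $B(\mathbf n)>0$ solve $A^TB+BA=-1$. Then $d_t(y^TBy)\le-(1-C\epsilon)|y|^2+C|y||g|$, and Gronwall's inequality gives (B1). We take the same $\beta$ in all three applications.

*Pressure tensors.* Put $\varpi=\ell(\mathsf P)$ and $\mathsf W=\mathsf P/\varpi-\Pi$, so that $\ell(\mathsf W)=0$. The positivity of $\ell$ gives $C^{-1}p\le\varpi\le Cp$. Consequently $|\mathsf W|\le C$, $|\nabla\mathsf W|\le C\epsilon$ and $|\nabla\varpi|\le C\epsilon p$. Equation (2.6) yields

$$
d_t\varpi=(\sigma+\mathcal O)\varpi,\qquad d_t\mathsf W=\tilde L\mathsf W+\mathcal O, \tag{B2}
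$$

where $\tilde L\mathsf X=(L-\gamma)\mathsf X-\ell(\mathsf X)\Pi$. The eigenvalues of $\tilde L$ have negative real parts, so (B1) gives $|\mathsf W|\le C(\epsilon+e^{-\beta t})$.

Let $\mathcal E=\epsilon(\epsilon+e^{-\beta t})$. Differentiating (B2),

$$
d_t\nabla\mathsf W=(\tilde L-\mathsf a^T)\nabla\mathsf W+(\nabla\tilde L)\mathsf W+O(\epsilon^2),
$$

where $\mathsf a^T$ acts on the gradient index. This matrix is nilpotent and commutes with $\tilde L$, so it does not shift the spectrum. The forcing is $O(\mathcal E)$, and (B1) gives $|\nabla\mathsf W|\le C\mathcal E$. Therefore

$$
\nabla\cdot\mathsf P=\nabla\cdot(\varpi\Pi)+O(p\mathcal E). \tag{B3}
$$

*Mass fluxes.* Let $\tilde{\mathbf j}$ be the expression (3.3) with $p$ replaced by $\varpi$. Since $p=\varpi(1+\sum_s\bar W_s)$, we have $\tilde{\mathbf j}-\mathbf j^{(1)}=O(p\mathcal E)$.

By (B2) and $d_t\mathbf n=\mathcal O$, the two relations (3.2) hold with $\varpi$ in place of $p$, with errors $O(\epsilon^2)$ and $O(p\epsilon^2)$. Equation (3.4) then implies

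$$
(d_t+\alpha+K+\mathsf a)\tilde{\mathbf j}+Q\,\nabla\cdot(\varpi\Pi)=O(p\epsilon^2).
$$

Subtract this from Eq. (2.5) and use (B3). The zero-sum array $\mathbf y=(\mathbf j-\tilde{\mathbf j})/\varpi$, which is $O(\epsilon)$ by (3.8), satisfies

$$
d_t\mathbf y=-(K+\gamma-\alpha+\mathsf a)\mathbf y+O(\mathcal E).
$$

A third use of (B1) gives $|\mathbf y|\le C\mathcal E$, which proves (3.9). If $\mathsf P=p\Pi$ and $\mathbf j=\mathbf j^{(1)}$ at $t=0$, then $\mathsf W$, $\nabla\mathsf W$ and $\mathbf y$ vanish initially and no exponential term arises.

*Existence of slowly varying solutions.* Take integrable kernels, $\alpha=0$ and any finite $t_1$. With $\mathbf V=\mathbf v-\mathsf a\cdot\mathbf r$ and gradients taken at constant $\mathbf V$, define

$$
\|f\|_\epsilon=\sum_s\sum_{l=0}^3\epsilon^{-l}\int d\mathbf V\,(1+V^2)^2\sup_{\mathbf r}|\nabla^lf_s| .
$$

Free streaming maps $f$ to $f(\mathbf r-t\mathbf V-t\,\mathsf a\cdot\mathbf r,\ \mathbf V+t\,\mathsf a\cdot\mathbf V)$ and has norm at most $Ce^{Ct}$. The collision operator is a bounded bilinear map. Both bounds are uniform in $\epsilon$.

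Start from the homogeneous solution with Gaussian initial data and $\mathsf P=p\Pi$. Modulate the initial $\mathbf n$ and $p$ by smooth periodic functions of $\epsilon\mathbf r$, keeping the data Gaussian with $\mathsf P=p\Pi$ and $\mathbf j=\mathbf j^{(1)}$. By Picard iteration and Gronwall's inequality, the solution exists on $[0,t_1]$ and stays close to the homogeneous one in $\|\cdot\|_\epsilon$, provided the amplitude is below a threshold independent of $\epsilon$. The gradient bounds in (3.8) then hold with $\epsilon$ multiplied by a constant depending on $t_1$. The bound on $\mathbf j$ follows from Eq. (2.5).

## Appendix C: The demixing mode

We split the generator into a dissipative part and a compact part, in the spirit of Ref. [20]. The norm is $\|h\|=\int d\mathbf c\,w|h|$, with $w=1+c^3$. Define

$$
\nu_0=n\int d\hat{\boldsymbol\sigma}\,b,\qquad \eta=n\int d\hat{\boldsymbol\sigma}\,b\,\Big(1-\cos^3\frac\theta2-\sin^3\frac\theta2\Big)>0 .
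$$

Choose $a_0\le2\eta/3$ so small that the solution $f$ of Ref. [16] exists and has finite norm for $a<a_0$. Fix $\eta'$ with $3a/2<\eta'<\eta$. Write $\mathcal G_k=\mathcal T_k-\nu_0+\mathcal K$, where $\mathcal T_k$ comprises the first two terms in Eq. (5.11) and

$$
\mathcal Kh=J^+[h,f]+(1-\vartheta)\Big(J^+[f,h]-\frac{\nu_0}{n}f\int d\mathbf c\,h\Big).
$$

Here $J^+$ is the gain term.

*1. Splitting of $\mathcal K$.* We have $\mathcal Kh=\int d\mathbf c\,h(\mathbf c)\,\mathcal K\delta_{\mathbf c}$, where $\delta_{\mathbf c}$ is a point mass. At fixed $\mathbf c$ and $\hat{\boldsymbol\sigma}$, the maps $\mathbf c_1\mapsto\mathbf c'$ and $\mathbf c_1\mapsto\mathbf c_1'$ have nonzero Jacobian almost everywhere. Hence $\mathcal K\delta_{\mathbf c}$ is a function of finite norm. It depends continuously on $\mathbf c$, because $J^+$ is bounded and translation covariant, and translations act continuously in our space.

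As $c\to\infty$, $c'/c\to\cos(\theta/2)$ and $c_1'/c\to\sin(\theta/2)$. Dominated convergence gives

$$
\limsup_{c\to\infty}\ \|\mathcal K\delta_{\mathbf c}\|/w(\mathbf c)\le\nu_0-\eta .
$$

Let $\mathcal K_<$ and $\mathcal K_>$ denote $\mathcal K$ applied to the parts of $h$ with $c\le R$ and $c>R$. For large $R$, $\|\mathcal K_>\|\le\nu_0-\eta'$. The operator $\mathcal K_<$ is compact, since it maps the unit ball into the closed absolutely convex hull of the compact set $\{\mathcal K\delta_{\mathbf c}:c\le R\}$.

*2. An eigenvalue near zero.* The semigroup generated by $\mathcal T_k$ transports $h$ along $\dot{\mathbf c}=-(\mathsf a+\alpha)\mathbf c$ and multiplies it by a phase. Speeds grow at most as $e^{at/2}$, so its norm is at most $e^{3at/2}$. It depends strongly continuously on $k$.

A Neumann series now shows that $(\Lambda+\nu_0-\mathcal T_k-\mathcal K_>)^{-1}$ exists in the half-plane $\operatorname{Re}\Lambda>3a/2-\eta'$, which contains the origin. This inverse is analytic in $\Lambda$ and strongly continuous in $(\Lambda,k)$. Therefore

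$$
\mathcal A(\Lambda,k)=(\Lambda+\nu_0-\mathcal T_k-\mathcal K_>)^{-1}\mathcal K_<
$$

is compact, analytic in $\Lambda$ and continuous in operator norm. The operator $1-\mathcal A(\Lambda,k)$ is invertible exactly when $\Lambda-\mathcal G_k$ is, and the two have the same kernel.

The operator $1-\mathcal A(\Lambda,0)$ is invertible for large real $\Lambda$, so its singular points are isolated by the analytic Fredholm theorem. The origin is one of them, because $\int d\mathbf c\,\mathcal G_0h=0$ shows that $\mathcal G_0$ is not onto. By the operator version of Rouché's theorem [21], the number of singular points inside a small circle, counted with multiplicity, is unchanged by a sufficiently small analytic perturbation.

Hence $\mathcal G_k$ has an eigenvalue $\Lambda_k$ with $\Lambda_k\to0$ as $k\to0$. Let $h_k$ be an eigenfunction of unit norm. Since $h_k=\mathcal A(0,0)h_k+o(1)$ and $\mathcal A(0,0)$ is compact, every sequence $k\to0$ has a subsequence along which $h_k$ converges to a unit vector in the kernel of $\mathcal G_0$.

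*3. Moment equations.* For a solution of Eq. (5.11), put

$$
\{\rho\phi,\ \mathbf I,\ \Delta\}=m\int d\mathbf c\,\{1,\mathbf c,\mathbf{cc}\}\,h .
$$

Using $2\alpha=\gamma$ and Eq. (5.3), one finds

$$
\Lambda\rho\phi=-ikI_z,\qquad(\Lambda+\nu+\alpha+\mathsf a)\mathbf I=-ik\,\Delta\cdot\hat{\mathbf z}, \tag{C1}
$$

$$
(\Lambda+\mathcal N)\Delta=p\phi\,\mathcal N\mathsf H-ikm\int d\mathbf c\,c_z\mathbf{cc}\,h . \tag{C2}
$$

On symmetric tensors $\det\mathcal N=\Gamma_2^3\Psi/\omega>0$. The factor $\Gamma_2^3$ comes from the $xz$ and $yz$ elements and from the difference of the $yy$ and $zz$ elements.

*4. A nonzero element of the kernel has $\phi\ne0$.* Suppose that $\mathcal G_0h=0$ and $\phi=0$. Equations (C1) and (C2) give $\mathbf I=0$ and $\Delta=0$. The Fourier transform of $h$ therefore satisfies $d\equiv\sup_{\boldsymbol\xi}|\hat h(\boldsymbol\xi)|/\xi^3<\infty$.

We use the Fourier contraction argument for Maxwell molecules [22,23]. Bobylev's identity reads

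$$
\widehat{J^+[h,f]}(\boldsymbol\xi)=\int d\hat{\boldsymbol\sigma}\,b\,\hat h(\boldsymbol\xi^+)\hat f(\boldsymbol\xi^-),\qquad \xi^+=\xi\cos\frac\theta2,\quad \xi^-=\xi\sin\frac\theta2 .
$$

Since $|\hat f|\le n$, it gives $|\widehat{\mathcal Kh}|\le(\nu_0-\eta)\,d\,\xi^3$. The equation $\mathcal G_0h=0$ can be written as

$$
\hat h(\boldsymbol\xi)=\int_0^\infty dt\,e^{-\nu_0t}\,\widehat{\mathcal Kh}\big(e^{-(\mathsf a^T+\alpha)t}\boldsymbol\xi\big).
$$

Hence $d\le d\,(\nu_0-\eta)/(\nu_0-3a/2)$. Because $3a/2<\eta$, this forces $d=0$, that is, $h=0$.

*5. The dispersion relation.* By steps 2 and 4, the value of $|\phi|$ for $h_k$ stays bounded away from zero as $k\to0$. The third moments of $h_k$ are bounded by its norm, so Eq. (C2) gives $\Delta=p\phi\,\mathsf H+O(|\Lambda_k|+|k|)$. Equation (C1) then yields

$$
\Lambda_k(\Lambda_k+\nu+\alpha)=-k^2\Big[\frac p\rho H_{zz}+O(|\Lambda_k|+|k|)\Big].
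$$

Since $\Lambda_k\to0$, it follows that $\Lambda_k=O(k^2)$. Finally, $\nu+\alpha=\Omega$ and $pH_{zz}/\rho\Omega=D_{zz}/n$, which proves Eq. (5.12).

## References

1. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases* (Cambridge University Press, 1970).
2. A. Bondesan and M. Briant, arXiv:1910.08357.
3. X. Chen, N. Jiang and Y.-L. Luo, arXiv:2508.03311.
4. V. Garzó and A. Santos, *Kinetic Theory of Gases in Shear Flows* (Kluwer, 2003).
5. C. Marín, V. Garzó and A. Santos, Phys. Rev. E **52**, 3812 (1995).
6. C. Marín and V. Garzó, Phys. Rev. E **57**, 507 (1998).
7. V. Garzó, *Mass transport in a strongly sheared binary mixture of Maxwell molecules*, arXiv:0709.1055.
8. M. Lee and J. W. Dufty, Phys. Rev. E **56**, 1733 (1997).
9. J. F. Lutsko, Phys. Rev. E **73**, 021302 (2006).
10. V. Garzó and E. Trizac, arXiv:1506.08677 and arXiv:1605.01529.
11. G. Subramanian and J. F. Brady, Physica A **334**, 343 (2004).
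12. Y. Drossinos and M. W. Reeks, Phys. Rev. E **71**, 031113 (2005).
13. R. Aris, Proc. R. Soc. London A **235**, 67 (1956).
14. G. B. Field, Astrophys. J. **142**, 531 (1965).
15. I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).
16. R. Duan and S. Liu, *The Boltzmann equation for uniform shear flow*, arXiv:2008.02551, Theorems 1.1 and 1.2.
17. C. Marín, A. Santos and V. Garzó, Europhys. Lett. **33**, 599 (1996).
18. H. Schneider and M. Vidyasagar, SIAM J. Numer. Anal. **7**, 508 (1970).
19. A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994), Chap. 1.
20. M. P. Gualdani, S. Mischler and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).
21. I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
22. A. V. Bobylev, Sov. Sci. Rev. C **7**, 111 (1988).
23. A. V. Bobylev, A. Nota and J. J. L. Velázquez, Commun. Math. Phys. **380**, 409 (2020).
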